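\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\iu{\mathrm i}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ev}[2]{\langle #1\rangle_{#2}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Robust error bounds for tree tensor network dynamics,\\ independent of the number of sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tensor networks are used to solve Schr\"odinger equations with so many sites that the computed tensor need not be close to the exact one in norm, and yet its local expectation values are trusted. The robust error bounds of dynamical low-rank approximation are norm bounds and say nothing in this regime. This work proves error bounds for local observables that are independent of small singular values and of the number $d$ of sites. For dynamical low-rank approximation itself, the error is controlled by the largest normal component at a single edge of the tree. For $n$ steps of a splitting method of order $p$ with SVD truncation at tolerance $\vartheta$, a $d$-independent bound holds for product initial data as long as $dn\vartheta^2\le1$. This condition is sharp up to logarithms: beyond it, SVD truncation can produce an error of order one at every site, although the stepsize $h$, the sum $n\vartheta$ of the tolerances and the interaction strength all tend to zero. Keeping one additional, randomly drawn pair of singular vectors removes the restriction. The resulting integrator has a bias $O(h^p+n\vartheta)$ for all $d$, is accurate in a single run from product data, and converges with ranks independent of $d$. No assumption on normal components is needed for it.
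\end{abstract}

\section{Introduction}

Dynamical low-rank approximation \cite{KL07} on tensor trains and tree tensor networks, known in physics as the time-dependent variational principle (TDVP) \cite{Hae11,Hae16}, and splitting methods combined with SVD truncation (TEBD) \cite{Vid04} are standard tools for the Schr\"odinger equation of a quantum spin system,
\begin{equation}\label{ode}
\iu\dot A(t)=H(t)A(t),\qquad H(t)=\sum_Z H_Z(t),\qquad \|A(0)\|=1 .
\end{equation}
The tensor $A(t)$ has one index for each of $d$ sites, and the Hermitian operator $H_Z$ acts on a small set $Z$ of sites. The quantities of interest are expectation values $\ev{O}{A}=\langle A,OA\rangle$ of observables $O$ that act on a few sites, often in the limit $d\to\infty$.

Three lines of work give rigorous results on low-rank approximations to \eqref{ode}:
\begin{itemize}
\item Error bounds that are robust to small singular values were proved for the projector-splitting integrator \cite{KLW16,CLW21} and for basis-update \& Galerkin (BUG) integrators \cite{CLS23}. Ceruti, Einkemmer, Kusch and Lubich \cite{CEKL24} obtained a robust second-order bound for matrices and named tree tensor networks for quantum dynamics as the intended extension. Higher orders for matrices \cite{NR25,HKS26,ZH26} and second order on trees \cite{KS26} have followed. The bounds have the form $C(h^p+\eps+n\vartheta)$ in the Frobenius norm, where $\eps$ bounds the normal component of the vector field. The constant $C$ depends on the Lipschitz constant of the vector field, which for \eqref{ode} is typically proportional to $d$.
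\item Norm bounds without an assumption on normal components are known for iterative thresholding methods \cite{BJSV26} and for time stepping with SVD truncation \cite{Kim25}. The ranks that they guarantee for a given accuracy grow with $d$.
\item Tensor networks with $d$-independent ranks that reproduce all local expectation values are known to exist. See \cite{DB19} for ground states and Alhambra and Cirac \cite{AC21}, who build on \cite{Osb06}, for time evolution. They come from special constructions on large blocks of sites and not from the integrators above, for which such guarantees are missing (cf.\ \cite[Section I]{AC21}).
\end{itemize}

No norm bound can be uniform in $d$ at fixed ranks. If each of $d/2$ independent pairs of sites is truncated with error $\vartheta$, the overlap with the exact tensor is $(1-\vartheta^2)^{d/4}$. In practice one relies on the belief that a local observable feels only the errors committed nearby, and monitors the discarded weight per edge or the projection error per site; see, e.g., \cite{Mic20}. The Lieb--Robinson bound \cite{LR72} alone does not justify this belief, because projection and truncation depend nonlinearly on the whole tensor and act on half of the system at once.

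In this paper we determine when the belief is correct. It is correct for dynamical low-rank approximation in continuous time (Theorem~\ref{thm:dlra}). It is correct for SVD truncation while the total discarded weight stays bounded (Theorem~\ref{thm:svd}), and it is false beyond that (Theorem~\ref{thm:counter}). It becomes correct for all $d$ after a small randomized change of the truncation. For this variant, the bound $C(h^p+n\vartheta)$ familiar from matrices holds for the mean of every local observable, with $C$ independent of $d$ and without the $\eps$-term (Theorem~\ref{thm:main}). Single runs are accurate too, and the ranks are bounded independently of $d$ (Theorem~\ref{thm:rank}). To our knowledge these are the first error bounds for TDVP and TEBD-type methods that are uniform in the system size.

Several ingredients have antecedents. Randomized truncation of tensor networks was proposed by Ferris \cite{Fer15}, and by Harrow, Lowe and Witteveen \cite{HLW25}, who optimize the distance of the averaged state from the given one. Our rule is chosen instead to preserve the reduced density matrices on both sides of the edge in the mean. It resembles resampling in particle filters \cite{FC03}, and it is one of the entanglement transformations characterized in \cite{JP99}. Preserving both marginals is also the design principle of the truncation of mixed states in \cite{WZMR18}. Further credit is given with the proofs.

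The results concern equation \eqref{ode} with bounded local terms, and the constants grow exponentially with the final time. Whether the projector-splitting integrator with a finite stepsize obeys a $d$-independent bound is left open.

\section{Recap: low-rank dynamics on tree tensor networks}

The sites are the $d$ vertices of a tree, and $\dist$ and $\diam$ refer to this tree. Tensors belong to $\bigotimes_v\C^{q_v}$. We allow $q_v=1$, so that networks with physical indices only at the leaves are included. A chain gives tensor trains. We write $\|\cdot\|$ for the Frobenius norm of tensors and for the operator norm of operators, and $\|\cdot\|_1$ for the trace norm. An operator \emph{acts on} a set $S$ of sites if it is a tensor product with the identity on $S^c$. The reduced density matrix $\rho_S(Y)$ is the partial trace of $YY^*$ over $S^c$.

An edge $e$ divides the sites into two \emph{sides} $S$ and $S^c$, and turns a tensor $Y$ into a matrix $Y^{(e)}$. The rank of this matrix is the rank of $Y$ at $e$. An operator is \emph{one-sided} at $e$ if it acts on $S$ or on $S^c$. Let $\Pi_S$ be the orthogonal projection onto the range of $\rho_S(Y)$, acting on $S$. Then
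\[
Q_e=Q_e(Y)=(I-\Pi_S)(I-\Pi_{S^c})
\]
is the normal projection of matrix dynamical low-rank approximation at $Y^{(e)}$.

\medskip\noindent
{\it Dynamical low-rank approximation:} Represent $Y$ with minimal ranks by one connecting tensor per vertex. The tangent space $T_Y$ is the sum, over the vertices $v$, of the linear spaces obtained by replacing the connecting tensor at $v$ with an arbitrary one. With the orthogonal projection $P(Y)$ onto $T_Y$, one solves
\begin{equation}\label{dlra}
\iu\dot Y(t)=P(Y(t))H(t)Y(t),\qquad Y(0)=A(0).
\end{equation}
The norm is conserved, since $Y\in T_Y$.

\medskip\noindent
{\it Splitting:} Let $U(t,s)$ be the propagator of \eqref{ode}. A splitting method replaces $U(t+h,t)$ by a product of \emph{gates},
\begin{equation}\label{split}
S(t,h)=G_L\cdots G_1,\qquad G_l=\exp\bigl(-\iu a_lh\,H_{Z_l}(t+c_lh)\bigr).
\end{equation}
We assume that each set $Z$ occurs at most $m$ times and that $a_l,c_l\in[-m,m]$. The method has order $p$ if $S(t,h)-U(t+h,t)=O(h^{p+1})$ as $h\to0$. No uniformity in $d$ is asked for here. Strang splitting runs through the sets forward and then backward with $a_l=c_l=\frac12$, and its compositions reach every order with $m$ depending only on $p$. Gates are applied exactly in the tensor network format. This augments the ranks at the edges that separate sites of $Z_l$.

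\medskip\noindent
{\it SVD truncation:} For $\|Y\|=1$ and an index $\ell\ge1$, the SVD at the edge $e$ gives
\begin{equation}\label{KD}
Y=K+D,\qquad K=\sum_{i\le\ell}\sigma_i\,u_i\otimes v_i,\qquad D=\sum_{i>\ell}\sigma_i\,u_i\otimes v_i,\qquad \tau=\|D\| ,
\end{equation}
and $Y$ is replaced by $K/\|K\|$. Truncation with tolerance $\vartheta$ takes the smallest $\ell$ for which $\tau\le\vartheta$.

\section{An integrator with resampled truncation}

Let $t_n=nh$ and $Y_0=A(0)$. One step from $Y_0$ to $Y_1\approx A(t_1)$ consists of two parts.
\begin{enumerate}
\item {\bf Augmentation:} Compute $Y=S(t_0,h)Y_0$.
\item {\bf Resampled truncation:} Do the following for each edge in turn. Compute \eqref{KD}, with a prescribed $\ell$ or a prescribed tolerance. If $\tau>0$, draw one index $i>\ell$ with probability $\sigma_i^2/\tau^2$ and replace $Y$ by
\begin{equation}\label{resample}
Y'=K+D',\qquad D'=\tau\,u_i\otimes v_i .
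\end{equation}
\end{enumerate}
Compared with SVD truncation, this takes one random number and one more pair of singular vectors per edge.

\begin{lemma}[Structure preservation]\label{lem:trunc}
The resampled truncation at $e$ satisfies $\|Y'\|=1$ and $\|Y'-Y\|\le\sqrt2\,\tau$. For every operator $O$ that is one-sided at $e$,
\begin{equation}\label{unbiased}
\langle OK,D\rangle=\langle OK,D'\rangle=0,\qquad \E\ev{O}{D'}=\ev{O}{D},\qquad \E\ev{O}{Y'}=\ev{O}{Y}.
\end{equation}
Neither resampled nor SVD truncation increases the rank at any edge.
\end{lemma}

\begin{proof}
The first two claims follow from $D'\perp K$, $\|D'\|=\|D\|$ and $\langle D,D'\rangle\ge0$. If $O$ acts on the side of the $u_i$, then $\langle O(u_i\otimes v_i),u_j\otimes v_j\rangle=0$ for $i\ne j$. This gives the orthogonality relations and $\E\ev{O}{D'}=\sum_{i>\ell}\sigma_i^2\langle u_i,Ou_i\rangle=\ev{O}{D}$. The other side is symmetric.

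Both truncations only rescale singular values. The new tensor is therefore the image of $Y$ under an operator acting on one side of $e$, and either side may be used. For any edge $f$, one of the sides of $e$ lies within a side of $f$. Hence the rank at $f$ does not increase.
\end{proof}

\begin{remark}[Variants]\label{rem:var}
The analysis covers any schedule of truncations that is fixed in advance, for example truncation after every gate as in TEBD. The index $\ell$ may depend on the current tensor in any way. Let $e_j$ be the edge and $\tau_j$ the discarded norm of the $j$th truncation up to time $t_n$. The error bounds are expressed in terms of
\begin{equation}\label{eta}
\eta=\max_e\sum_{j:\,e_j=e}(\E\tau_j^2)^{1/2},
\end{equation}
the largest truncation error accumulated at a \emph{single} edge. For the algorithm above with tolerance $\vartheta$ we have $\eta\le n\vartheta$.
\end{remark}

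\section{Robust error bounds independent of the number of sites}

We make the following assumptions.
\begin{itemize}
\item The terms are few-body and smooth: $|Z|\le k$, $H_Z\in C^{p+1}(\mathbb R)$, and $\|H_Z^{(j)}(t)\|\le J_Z$ for $0\le j\le p+1$ and all $t$.
\item The interaction strength per site and the mean range are bounded: for some $\lambda\ge1$ and every site $v$,
\begin{equation}\label{B}
\sum_{Z\ni v}J_Z\le B,\qquad \sum_{Z\ni v}J_Z\diam Z\le B\lambda .
\end{equation}
\end{itemize}
We call $H$ \emph{short-range} if in addition every site lies in at most $\Delta$ sets $Z$, and $\diam Z\le\lambda$ for all $Z$.

The numbers $B$ and $\lambda$ are independent of $d$ for uniformly bounded finite-range interactions on trees of bounded degree. The same holds on a chain for pair interactions that decay like $|u-v|^{-\alpha}$ with $\alpha>2$. On a balanced binary tree, the first inequality in \eqref{B} implies the second with $\lambda=O(\log d)$, whatever the geometry of the interactions.

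In the theorems, $O$ is a Hermitian operator with $\|O\|\le1$ that acts on a set $X$, and $\lambda_X=\lambda+\diam X$. Unless stated otherwise, the constants $C$ depend only on $k$, $B$, $T$, $m$ and $p$. In particular, they do not depend on $d$, on the tree, on the dimensions $q_v$, on the ranks or on any singular value.

\begin{theorem}[Dynamical low-rank approximation]\label{thm:dlra}
Let $Y(t)$ solve \eqref{dlra} on $[0,T]$ and let $\eps(t)=\max_e\|Q_e(Y(t))H(t)Y(t)\|$. Then
\[
|\ev{O}{Y(t)}-\ev{O}{A(t)}|\le 4|X|\lambda_X\int_0^t e^{16kB(t-s)}\,\eps(s)\,ds,\qquad 0\le t\le T .
\]
\end{theorem}

\begin{remark}[Normal components]
Only the terms $H_Z$ that are cut by $e$ contribute to $Q_eHY$. The classical a posteriori bound \cite{Lub08} for the norm of the error contains $\|(I-P)HY\|$ in place of $\eps$. For interactions between neighbours in the tree, Lemma~\ref{lem:P} below shows that this quantity equals $(\sum_e\|Q_eHY\|^2)^{1/2}$, which is about $\sqrt d\,\eps$ in a homogeneous system.
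\end{remark}

\begin{theorem}[Resampled truncation]\label{thm:main}
Let $Y_n$ be computed by a splitting method of order $p$ with resampled truncation, and let $t_n\le T$. Then
\begin{equation}\label{bias}
|\E\ev{O}{Y_n}-\ev{O}{A(t_n)}|\le C|X|\,(h^p+\lambda_X\eta).
\end{equation}
If $A(0)$ is a product tensor, then a single run satisfies
\begin{equation}\label{rms}
\bigl(\E|\ev{O}{Y_n}-\ev{O}{A(t_n)}|^2\bigr)^{1/2}\le C|X|\,\bigl(h^p+(\lambda\eta)^\gamma\bigr)
\end{equation}
with $\gamma=\frac12$. For short-range $H$, the bound \eqref{rms} holds for every $\gamma\in[\frac12,1)$, with $C$ depending also on $\gamma$ and $\Delta$.
\end{theorem}

\begin{theorem}[SVD truncation]\label{thm:svd}
Let $Y_n$ be computed with SVD truncation instead, and let $W=\sum_j\tau_j^2$ be the total weight discarded at all edges. Then
\[
|\ev{O}{Y_n}-\ev{O}{A(t_n)}|\le C|X|\,(h^p+\lambda_X\eta)+2W .
\]
If $A(0)$ is a product tensor, then also, with $\gamma$ and $C$ as in Theorem~\ref{thm:main},
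\[
|\ev{O}{Y_n}-\ev{O}{A(t_n)}|\le C|X|\,\bigl(h^p+e^{W}(\lambda\eta)^\gamma\bigr).
\]
\end{theorem}

With one truncation per edge and step at tolerance $\vartheta$ we have $W\le dn\vartheta^2$. The last bound is thus independent of $d$ in the range $dn\vartheta^2\le1$.

\begin{theorem}[Ranks]\label{thm:rank}
Assume that $q_v\le q$, that $A(0)$ is a product tensor, and that for every edge $e$ the sum of $J_Z$ over the sets cut by $e$ is at most $\overline B$. Let $M=\exp(m^2q^k\overline BT)$. For $t_n\le T$, the integrator of Section~3 has the following properties.
\begin{enumerate}
\item With tolerance $\vartheta$, the expected rank of $Y_n$ at every edge is at most $2+M^2/\vartheta^2$.
\item With $\ell=r-1\ge1$, all ranks of $Y_n$ are at most $r$, and \eqref{bias} and \eqref{rms} hold with $\eta$ replaced by $nM/\sqrt r$.
\end{enumerate}
\end{theorem}

\begin{remark}[Cost]
A bias $O(\delta)$ is reached with $h\sim\delta^{1/p}$ and $r\sim\delta^{-2-2/p}$, for all $d$. On a chain with nearest-neighbour interactions the run takes $O(dnr^3)$ operations. The rank bound is polynomial in $1/\delta$, like that of the special construction in \cite{AC21}. We do not claim that its exponent is optimal.
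\end{remark}

The proofs rest on one principle. The error committed at an edge is invisible to all observables that are one-sided there, exactly for \eqref{dlra} and in the mean for \eqref{resample}. An observable that evolves from a local one is almost one-sided at all but a few edges. We begin with the second fact.

\subsection{Locality of evolved observables}

For an operator $O$, let $\delta_v(O)$ be the maximum of $\|[O,V]\|$ over the unitary operators $V$ acting on the site $v$. Let $\av_vO$ be the Haar average of $V^*OV$ over these $V$, and let $\av_S=\prod_{v\in S}\av_v$. The averages are commuting contractions that preserve positivity and the identity, and $\av_SO$ acts on $S^c$. By telescoping,
\begin{equation}\label{av}
\|O-\av_SO\|\le\sum_{v\in S}\delta_v(O),\qquad
\|[\Phi,O]\|\le2\|\Phi\|\sum_{v\in S}\delta_v(O)\quad\text{if $\Phi$ acts on $S$}.
\end{equation}
Fix a site $x$, let $F(e)$ be the side of $e$ that does not contain $x$, and put
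\[
\omega_e(O)=\|O-\av_{F(e)}O\| .
\]
So $O$ is within $\omega_e(O)$ of an operator that is one-sided at $e$. The next lemma is a Lieb--Robinson estimate \cite{LR72}, in a form suited to running maxima.

\begin{lemma}\label{lem:loc}
Let $O_0$ act on $X\ni x$ with $\|O_0\|\le1$. Let $O_1,O_2,\dots$ arise from it by successive conjugation with the gates of $n$ time steps, forward or backward in time, where $nh\le T$. There is $h_0>0$, depending on the same quantities as $C$, such that for $h\le h_0$
\begin{equation}\label{loc}
\sum_v\max_j\delta_v(O_j)\le C|X|,\qquad \sum_e\max_j\omega_e(O_j)\le C|X|\lambda_X .
\end{equation}
For the single operator $U(t,s)^*O_0U(t,s)$ in place of the $O_j$, both bounds hold with $C=2e^{16kB|t-s|}$. If $H$ is short-range, $X=\{x\}$ and $0<\beta\le1$, then
\begin{equation}\label{locbeta}
\sum_e\max_j\omega_e(O_j)^\beta\le C\lambda ,
\end{equation}
where $C$ and $h_0$ depend also on $\beta$ and $\Delta$.
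\end{lemma}

\begin{proof}
Conjugation of an operator $O$ with the gate $G_l$ does not change $\delta_v(O)$ for $v\notin Z_l$. By \eqref{av}, it changes $O$ by at most $2|a_l|hJ_{Z_l}\sum_{u\in Z_l}\delta_u(O)$, and hence each $\delta_v(O)$ by at most twice as much. Let $\delta_v^i$ be the maximum of $\delta_v(O_j)$ over $O_0$ and all operators that arise in the first $i$ time steps. Then
\[
\delta_v^i\le\delta_v^{i-1}+4m^2h\sum_{Z\ni v}J_Z\sum_{u\in Z}\delta_u^i .
\]
Let $w_v\ge0$ be weights with $\sum_{Z\ni u}J_Z\sum_{v\in Z}w_v\le\kappa w_u$ for all $u$. Multiplying by $w_v$ and summing gives $(1-4m^2\kappa h)\sum_vw_v\delta_v^i\le\sum_vw_v\delta_v^{i-1}$. For $8m^2\kappa h\le1$ it follows that
\begin{equation}\label{weights}
\sum_vw_v\delta_v^n\le 2e^{8m^2\kappa nh}\sum_{v\in X}w_v .
\end{equation}
A site $v$ lies in $F(e)$ for exactly $\dist(v,x)$ edges. So \eqref{av} gives, for $0<\beta\le1$,
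\begin{equation}\label{count}
\sum_e\max_j\omega_e(O_j)^\beta\le\sum_v\dist(v,x)\,(\delta_v^n)^\beta .
\end{equation}
By \eqref{B}, the weights $w_v=1$ and the weights $w_v=\lambda+\dist(v,x)$ are both admissible with $\kappa=2kB$. This proves \eqref{loc}. The claim for the exact flow follows by applying \eqref{weights} to Lie--Trotter splitting, for which $m=1$, and letting $h\to0$.

In the short-range case, let $\varrho(v)$ be the distance from $x$ in the graph that joins two sites when they lie in a common set $Z$. Outside the component of $x$ we have $\delta_v^n=0$ and take $w_v=0$. Inside we take $w_v=b^{\varrho(v)}$ with $b=(2k\Delta)^{1/\beta}$, which is admissible with $\kappa=kbB$. Then $\delta_v^n\le Cb^{-\varrho(v)}$. At most $(k\Delta)^j$ sites have $\varrho(v)=j$, and they satisfy $\dist(v,x)\le\lambda j$. The right-hand side of \eqref{count} is therefore at most $C\lambda\sum_jj2^{-j}$.
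\end{proof}

\subsection{Proof of Theorem~\ref{thm:dlra}}

We use a multiplicative form of the tangent space projection; additive forms can be found in \cite{Hae16}.

\begin{lemma}\label{lem:P}
The projections $Q_e$ commute, and $P(Y)=\prod_e(I-Q_e)$.
\end{lemma}

\begin{proof}
Write $N_S=I-\Pi_S$. These projections commute for disjoint sets, and $S\subset S'$ implies $N_S\le N_{S'}$. Two distinct edges $e,f$ have disjoint sides $S$ and $R$. Since $N_R\le N_{S^c}$ and $N_S\le N_{R^c}$,
\begin{equation}\label{QQ}
Q_eQ_f=N_SN_{S^c}N_RN_{R^c}=N_RN_SN_{R^c}=N_RN_S=Q_fQ_e .
\end{equation}
It remains to show that $T_Y=\bigcap_e\ker Q_e$.

The summand of $T_Y$ that belongs to $v$ is the range of $\prod_S\Pi_S$, where $S$ runs through the branches left after removing $v$ from the tree. For any edge $e$, the side without $v$ lies in one of these branches, so $Q_e$ annihilates this range.

Conversely, let $Q_e\Theta=0$ for all $e$. Choose a root $o$. For $v\ne o$ let $\Pi_v$ and $\Pi'_v$ be the projections for the subtree rooted at $v$ and for its complement, and let $\Pi'_o=I$. Let $\Lambda_v$ be the product of the $\Pi_c$ over the children $c$ of $v$. The summand of $T_Y$ at $v$ is then the range of $\Lambda_v\Pi'_v$. By \eqref{QQ}, $(I-\Pi_c)(I-\Pi_{c'})\Theta=0$ for distinct children, so that $(I-\Lambda_v)\Theta=\sum_c(I-\Pi_c)\Theta$. Inserting $I-\Pi_c=(\Lambda_c-\Pi_c)+(I-\Lambda_c)$ recursively gives
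\[
\Theta=\Lambda_o\Theta+\sum_{v\ne o}(\Lambda_v-\Pi_v)\Theta .
\]
Since $\Pi_v\le\Lambda_v$ and $(I-\Pi'_v)(I-\Pi_v)\Theta=0$, we have $(\Lambda_v-\Pi_v)\Theta=\Lambda_v\Pi'_v(I-\Pi_v)\Theta$. Thus $\Theta\in T_Y$.
\end{proof}

Now fix $x\in X$ and let $O(s)=U(t,s)^*OU(t,s)$. The function $s\mapsto\ev{O(s)}{Y(s)}$ equals $\ev{O}{A(t)}$ at $s=0$ and $\ev{O}{Y(t)}$ at $s=t$. Its derivative is
\[
2\,\mathrm{Re}\,\langle O(s)Y,\dot Y+\iu HY\rangle=2\,\mathrm{Re}\,\langle O(s)Y,\iu(I-P)HY\rangle .
\]
Order the edges. By Lemma~\ref{lem:P}, $I-P=\sum_eQ_e\bigl(\prod_{f<e}(I-Q_f)\bigr)Q_e$. The modulus of the derivative is therefore at most
\[
2\sum_e\|Q_eO(s)Y\|\,\|Q_eHY\| .
\]
If $O'$ acts on the side $S$ of $e$, then $O'Y=O'\Pi_{S^c}Y=\Pi_{S^c}O'Y$, and so $Q_eO'Y=0$. Hence $\|Q_eO(s)Y\|\le\omega_e(O(s))$, and Lemma~\ref{lem:loc} completes the proof. \qed

\subsection{The splitting error}

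The next lemma is of the kind proved for time-independent Hamiltonians in \cite{Chi21}. We give a proof under the present assumptions.

\begin{lemma}\label{lem:split}
The splitting solution $\overline A_n$ without truncation satisfies, for $t_n\le T$,
\[
|\ev{O}{\overline A_n}-\ev{O}{A(t_n)}|\le C|X|h^p .
\]
\end{lemma}

\begin{proof}
It suffices to consider $h\le h_0$, with $h_0\le1$ chosen below, because the left-hand side never exceeds $2$.

(a) Fix $t$ and regard $S(s)=S(t,s)$ and the gates $G_l=e^{X_l(s)}$ as functions of the stepsize $s$. The norm
\[
\tn{f}=\sum_{j=0}^p\frac{h_0^j}{j!}\max_{0\le s\le h_0}\|f^{(j)}(s)\|
\]
is submultiplicative, and $\tn{X_l}=O(h_0J_{Z_l})$, $\tn{X_l'}=O(J_{Z_l})$. Put $\mathcal R_l=e^{\ad X_l}-\mathrm{id}$ and $\Gamma_l=\iu G_l'G_l^*=\iu\int_0^1e^{\sigma\ad X_l}X_l'\,d\sigma$. With a constant $c$ depending only on $m,p,B$, we then have
\[
\tn{\mathcal R_l}\le\theta_l,\qquad \tn{\Gamma_l}\le\theta_l/h_0,\qquad\text{where }\theta_l=ch_0J_{Z_l}.
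\]
The generator $\widetilde H(s)=\iu S'(s)S(s)^*$ of the splitting is
\[
\widetilde H=\sum_l(\mathrm{id}+\mathcal R_L)\cdots(\mathrm{id}+\mathcal R_{l+1})\Gamma_l=\sum_{\mathcal I}\Phi_{\mathcal I},\qquad \Phi_{\mathcal I}=\mathcal R_{l_j}\cdots\mathcal R_{l_1}\Gamma_{l_0},
\]
where $\mathcal I=\{l_0<\dots<l_j\}$ runs through the nonempty sets of gate indices. The operator $\Phi_{\mathcal I}$ acts on $Z_{\mathcal I}=\bigcup_{l\in \mathcal I}Z_l$. It vanishes unless $\mathcal I$ is connected, two indices being adjacent if their sets $Z_l$ intersect.

(b) Let $f_j(v)$ be $1$ plus the sum of $\prod_{l\in \mathcal I}\theta_l$ over all connected $\mathcal I$ with $|\mathcal I|\le j$ and $v\in Z_{\mathcal I}$, and let $f_j=\max_vf_j(v)$. Remove from such a set $\mathcal I$ the indices $l$ with $v\in Z_l$. The remaining components have disjoint supports, and each support contains a site of a removed $Z_l$. Hence
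\[
f_j(v)\le\prod_{l:\,v\in Z_l}\bigl(1+\theta_lf_{j-1}^k\bigr)\le\exp\bigl(cmBh_0f_{j-1}^k\bigr).
\]
Choose $h_0$ with $cmBh_0\le2^{-k-1}$. Since $f_0=1$, induction gives $f_j\le2$ for all $j$. Therefore $\sum_{\mathcal I:\,v\in Z_{\mathcal I}}\tn{\Phi_{\mathcal I}}\le2/h_0$ for every $v$.

(c) As the method has order $p$, the derivatives of $\widetilde H(s)-H(t+s)$ of orders less than $p$ vanish at $s=0$. Taylor's formula, part (b) and \eqref{av} give, for any operator $O'$,
\begin{equation}\label{comm}
\|[\widetilde H(s)-H(t+s),O']\|\le Cs^p\sum_v\delta_v(O').
\end{equation}
Let $O(t)=U(t_n,t)^*OU(t_n,t)$ and take $t=t_j$. The derivative of $S(s)^*O(t_j+s)S(s)$ is $\iu S^*[\widetilde H(s)-H(t_j+s),O(t_j+s)]S$. By \eqref{comm} and Lemma~\ref{lem:loc},
\[
\|S(t_j,h)^*O(t_{j+1})S(t_j,h)-O(t_j)\|\le C|X|h^{p+1}.
\]
Taking the expectation value in $\overline A_j$ and summing over $j=0,\dots,n-1$ proves the lemma.
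\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:svd}}

We may again assume $h\le h_0$. By Lemma~\ref{lem:split}, it suffices to compare $Y_n$ with $\overline A_n$. Parts (a)--(c) treat resampled truncation, and part (d) treats SVD truncation.

(a) Fix $x\in X$. At each stage of the algorithm, consider the operator $G^*OG$, where $G$ is the product of the gates still to come. This operator is not random. Its mean expectation value in the current tensor starts at $\ev{O}{\overline A_n}$, ends at $\E\ev{O}{Y_n}$, and is not changed by gates.

Let $O_j$ be this operator at the $j$th truncation, which maps $Y$ to $Y'$ at the edge $e=e_j$. Write $O_j=O'+O''$ with $O'=\av_{F(e)}O_j$. Conditionally on $Y$, the one-sided part $O'$ contributes nothing, by \eqref{unbiased}. The other part contributes at most $2\|O''\|\,\|Y'-Y\|\le3\,\omega_e(O_j)\tau_j$. Summing and using \eqref{loc}, we find
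\[
|\E\ev{O}{Y_n}-\ev{O}{\overline A_n}|\le3\sum_j\omega_{e_j}(O_j)\,\E\tau_j\le3\eta\sum_e\max_j\omega_e(O_j)\le C|X|\lambda_X\eta .
\]
This proves \eqref{bias}.

(b) Let $A(0)=\bigotimes_vy_v$ with unit vectors $y_v$, and let $N_v=I-y_vy_v^*$, acting on $v$. Let $\mathcal S$ be the product of all gates up to time $t_n$, and $\Psi=\mathcal S^*Y_n$. We show that for every site $x$,
\begin{equation}\label{exc}
(\E\|N_x\Psi\|^2)^{1/2}\le C(\lambda\eta)^\gamma .
\end{equation}
We may assume $\lambda\eta\le1$. Put $\beta=1/\gamma-1\in(0,1]$.

At each stage consider the orthogonal projection $N=GN_xG^*$, where $G$ is now the product of the gates already applied. With the current tensor $Y$, the quantity $\E\|NY\|^2=\E\ev{N}{Y}$ starts at $0$, ends at $\E\|N_x\Psi\|^2$, and is not changed by gates. Let $\alpha^2$ be its maximum over all stages.

For a truncation at $e$, we have in the notation of \eqref{KD} and \eqref{resample}
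\begin{equation}\label{incr}
\ev{N}{Y'}-\ev{N}{Y}=2\,\mathrm{Re}\,\langle NK,D'-D\rangle+\bigl(\ev{N}{D'}-\ev{N}{D}\bigr).
\end{equation}
Let $\omega=\omega_e(N)$. Then $\omega\le1$, because $N$ and its average both lie between $0$ and $I$. By \eqref{unbiased}, the first term in \eqref{incr} is unchanged if $N$ is replaced by $N-\av_{F(e)}N$. Since also $\|NK\|\le\|NY\|+\tau$, this term is at most $2\sqrt2\,\tau\min(\|NY\|+\tau,\omega)$. Again by \eqref{unbiased}, the conditional mean of the second term is at most $2\tau^2\omega\le2\tau\min(\tau,\omega)$. The conditional mean of \eqref{incr} is therefore at most
\[
5\tau\,(\|NY\|+\tau)^{1-\beta}\omega^\beta .
\]
By the Cauchy--Schwarz and Jensen inequalities, the expectation of this expression is at most $5(\E\tau^2)^{1/2}(\alpha+\eta)^{1-\beta}\omega^\beta$. We sum over the truncations and use \eqref{loc} if $\beta=1$, or \eqref{locbeta} if $\beta<1$. This yields
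\[
\alpha^2\le C\lambda\eta\,(\alpha+\eta)^{1-\beta}.
\]
So either $\alpha\le\eta\le(\lambda\eta)^\gamma$ or $\alpha^{1+\beta}\le2C\lambda\eta$. In both cases \eqref{exc} follows.

(c) We pass from \eqref{exc} to observables by resetting one site at a time, a device from the theory of the quantum Wasserstein distance \cite{DMTL21}. For a density matrix $\rho$ let $\mathcal E_v\rho=y_vy_v^*\otimes\tr_v\rho$. This map is a contraction in the trace norm, and it fixes $\rho'=(I-N_v)\rho(I-N_v)$. From $\rho-\rho'=N_v\rho+(I-N_v)\rho N_v$ and $\|N_v\rho\|_1\le(\tr N_v\rho)^{1/2}$ we get
\[
\|\rho-\mathcal E_v\rho\|_1\le2\|\rho-\rho'\|_1\le4(\tr N_v\rho)^{1/2}.
\]
Let $\widetilde O=\mathcal S^*O\mathcal S$. The partial trace of $\rho-\mathcal E_v\rho$ over $v$ vanishes, so we may subtract $\av_v\widetilde O$ from $\widetilde O$ to obtain
\[
|\tr\widetilde O(\rho-\mathcal E_v\rho)|\le4\,\delta_v(\widetilde O)\,(\tr N_v\rho)^{1/2}.
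\]
Applying all $\mathcal E_v$ in turn takes $\Psi\Psi^*$ to $A(0)A(0)^*$, and resets at other sites do not change $\tr N_v\rho$. Hence
\begin{equation}\label{reset}
|\ev{O}{Y_n}-\ev{O}{\overline A_n}|=|\ev{\widetilde O}{\Psi}-\ev{\widetilde O}{A(0)}|\le4\sum_v\delta_v(\widetilde O)\,\|N_v\Psi\| .
\end{equation}
Minkowski's inequality, \eqref{exc} and \eqref{loc} give \eqref{rms}.

(d) SVD truncation also satisfies $\|Y'-Y\|\le\sqrt2\,\tau$. In part (a), the one-sided operator $O'$ now contributes $\ev{O'}{Y'}-\ev{O'}{Y}=\tau^2\ev{O'}{Y'}-\ev{O'}{D}$, which has modulus at most $2\tau^2$. This accounts for the term $2W$.

For the second bound we may assume that all $\tau_j^2\le\frac12$, since otherwise $\eta>\frac12$ and the bound is trivial. We apply part (b) to the tensors obtained by omitting the normalizations. They have norm at most $1$, their discarded parts have norm at most $\tau_j$, and $D'=0$. The second term in \eqref{incr} is then nonpositive, and the estimate of the first term is unchanged. The final tensor is $\nu Y_n$ with $\nu=\prod_j(1-\tau_j^2)^{1/2}\ge e^{-W}$. Thus $\|N_x\Psi\|\le Ce^W(\lambda\eta)^\gamma$, and \eqref{reset} completes the proof. \qed

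\subsection{Proof of Theorem~\ref{thm:rank}}

We follow the sum of the singular values, as in \cite{Kim25}, and use the concavity argument for entanglement monotones \cite{Vid00}. Fix an edge $e$. We claim that at every stage
\begin{equation}\label{nuc}
\E\|Y^{(e)}\|_1^2\le M^2 .
\end{equation}
Initially the left-hand side is $1$. Gates that are one-sided at $e$ do not change it. If $Z$ is cut by $e$, expand $H_Z$ in matrix units on the smaller of the two parts of $Z$. This writes $H_Z$ as a sum of at most $q^k$ tensor products across $e$, each of norm at most $J_Z$. The gate $G_l$ thus increases $\|Y^{(e)}\|_1$ at most by the factor $\exp(|a_l|hq^kJ_{Z_l})$. The product of all these factors is at most $M$.

Next consider a truncation at any edge $f$. One side $S$ of $e$ lies within a side of $f$, so that $\E\rho_S(Y')=\rho_S(Y)$ by \eqref{unbiased}. The function
\[
\|Y^{(e)}\|_1^2=\bigl(\tr\rho_S^{1/2}\bigr)^2=\inf_{\Xi>0}\ \tr(\rho_S\Xi)\,\tr(\Xi^{-1})
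\]
is concave in $\rho_S$. By Jensen's inequality the truncation does not increase its mean. This proves \eqref{nuc}.

For every $r$ we have $\sum_{i\ge r}\sigma_i^2\le\sigma_r\|Y^{(e)}\|_1\le\|Y^{(e)}\|_1^2/r$. For $\ell=r-1$ this gives $\E\tau_j^2\le M^2/r$. For truncation with a tolerance, either $\ell=1$ or $\vartheta^2<\sum_{i\ge\ell}\sigma_i^2\le\|Y^{(e)}\|_1^2/\ell$. The new rank is at most $\ell+1$, and by Lemma~\ref{lem:trunc} the rest of the sweep does not increase it. \qed

\section{Counterexamples}

We show that neither a Galerkin step in augmented bases nor SVD truncation is accurate uniformly in $d$.

\subsection{The midpoint BUG integrator for independent spins}

Split $d$ spins into two halves. On each half let $\Omega$ be the sum of the one-site operators $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The matrix equation $\dot A=\Omega A+A\Omega^\top$ is of the form \eqref{ode} and has no normal component. It has the solution $A(t)=u_tu_t^\top$ with $u_t=(\cos t,\sin t)^{\otimes d/2}$.

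Fix $0<h<\pi/4$. The rank-augmented result of one step of the midpoint BUG integrator \cite{CEKL24} has norm $1$, and its range lies in the span of $u_0$, $\Omega u_0$, $u_{h/2}$, $\Omega u_{h/2}$. Normalize these four vectors and let $d\to\infty$. Their Gram matrix tends to the identity, since $u_t\perp\Omega u_t$ and the overlaps between different times decay exponentially. Let $O$ be $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on the first spin. As $\|\Omega u_t\|^2=d/2$, the matrix of $O$ in these vectors tends to $\mathrm{diag}(0,0,\sin h,\sin h)$. The computed expectation value is thus at most $\sin h+o(1)$, whereas the exact one is $\sin2h$. Uniformly in $d$, the error of a single step is no better than $O(h)$. This is compatible with the local error bound in \cite{CEKL24}, whose constant depends on $\|\Omega\|$.

\subsection{SVD truncation on a long chain}

\begin{theorem}[Failure of SVD truncation]\label{thm:counter}
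For every sufficiently small $\vartheta>0$ there exist a chain of $d\le8\vartheta^{-2}\log(1/\vartheta)$ sites with $q_v=18$, a smooth short-range Hamiltonian with $k=3$, $\lambda=2$, $\Delta=5$, a product tensor $A(0)$, and one-site orthogonal projections $O_v$ with the following property. Strang splitting with stepsize $h=1/n$, where $n$ is of order $\log^3(1/\vartheta)$, and with SVD truncation at tolerance $\vartheta$ at all edges after each step, gives
\[
\ev{O_v}{Y_n}\ge1-\vartheta,\qquad\text{whereas}\qquad \ev{O_v}{A(1)}\le\vartheta,\qquad\text{for every site }v .
\]
Moreover, for each fixed $p$ the assumptions of Section~4 hold with $B=O(\vartheta\log^{3p+8}(1/\vartheta))$.
\end{theorem}

\begin{remark}[Sharpness]
Here $h$, $n\vartheta$ and $B$ tend to zero with $\vartheta$, and $dn\vartheta^2=O(\log^4(1/\vartheta))$. So Theorem~\ref{thm:main} is false for SVD truncation, and the range $dn\vartheta^2\le1$ obtained from Theorem~\ref{thm:svd} cannot be enlarged by more than logarithmic factors.
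\end{remark}

The construction first excites the sites independently with a small probability. The truncations then fuse these rare excitations, in blocks of doubling length, into one rare configuration in which all sites are excited. A last sweep removes a little weight from the unexcited configuration at every edge, and after normalization the rare configuration dominates.

\begin{proof}
Let $d=2^R$ be the smallest power of two not below $4\vartheta^{-2}\log(1/\vartheta)$, and put
\[
a=R\vartheta,\qquad \zeta=\frac1{4R},\qquad n=12R^3+2 .
\]
All estimates are for sufficiently small $\vartheta$. The proof has five parts (a)--(e).

(a) \emph{The Hamiltonian.} Fix a smooth function $\psi$ with support in $(0,1)$ and $\int\psi=\psi(\frac12)=1$. We take
\[
H_Z(t)=\sum_{j=0}^{n-1}n\,\psi(nt-j)\,\Omega_{Z,j},
\]
where for each $j$ the Hermitian operators $\Omega_{Z,j}$ commute with each other. On $[t_j,t_{j+1}]$ both the exact flow and the Strang step then equal $\prod_Z\exp(-\iu\Omega_{Z,j})$. We choose the $\Omega_{Z,j}$ step by step, with norms $O(R^2\vartheta)$. This gives $B=O(n^{p+2}R^2\vartheta)$, as claimed.

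Each site is $\C^2\otimes\C^3\otimes\C^3$. The first factor holds a bit $s_v$, and $O_v$ projects onto $s_v=1$. The last factor of $v$ and the middle factor of $v+1$ form the \emph{register} of the edge $(v,v+1)$. The two unused factors at the ends stay in the state $\ket0$. In $A(0)$ all factors are $\ket0$.

(b) \emph{The tensors.} All computed tensors will have the form
\begin{equation}\label{form}
Y=\sum_{s\in\{0,1\}^d}\sqrt{\mu(s)}\;\ket s\otimes\bigotimes_e\chi_e(s),\qquad
\chi_e(s)=\begin{cases}\xi_e&\text{if both bits at $e$ are }0,\\ \ket{11}&\text{otherwise.}\end{cases}
\end{equation}
Here $\mu$ is the law of a Markov chain, and $\xi_e$ is a real unit vector in the span of $\ket{00},\ket{11},\ket{22}$.

Let $e=(v,v+1)$ and $\mu_{ij}=\mu(s_v=i,s_{v+1}=j)$. By the Markov property, $Y=\sum_{i,j}\sqrt{\mu_{ij}}\,U_i\otimes\chi_e(i,j)\otimes V_j$. The orthonormal vectors $U_0,U_1$ describe everything to the left of the register given $s_v$, and $V_0,V_1$ everything to the right given $s_{v+1}$. Index rows and columns by the pairs (bit, register factor) $=(0,0),(0,1),(1,1),(0,2)$. In these orthonormal bases $Y^{(e)}$ is
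\begin{equation}\label{mat}
\begin{pmatrix}c&&&\\&x&b&\\&b'&z&\\&&&y\end{pmatrix},\qquad
\begin{gathered}(c,x,y)=\sqrt{\mu_{00}}\;\xi_e,\\ b=\sqrt{\mu_{01}},\quad b'=\sqrt{\mu_{10}},\quad z=\sqrt{\mu_{11}}.\end{gathered}
\end{equation}
Suppose that a truncation at $e$ produces another matrix of this pattern with $b,b',z\ge0$. Then the form \eqref{form} is preserved. Only $\xi_e$ and the law of $(s_v,s_{v+1})$ change, while the conditional laws of the left bits given $s_v$ and of the right bits given $s_{v+1}$ remain the same.

For the first time step, let $\mathcal C_e$ exchange $\ket{00}$ and $\ket{11}$ in the register of $e$ unless both bits at $e$ are $0$, and let $\mathcal C=\prod_e\mathcal C_e$. Let $\sigma^y_v$ be the second Pauli matrix on the bit $s_v$. The operators $\arcsin(a)\,\mathcal C\sigma_v^y\mathcal C$ commute, and each acts on $v$ and its neighbours. With them the first step produces \eqref{form} with all $\xi_e=\ket{00}$ and independent bits, $\mu(s_v=1)=a^2$. At each edge the three nonzero singular values exceed $a/2>\vartheta$, so nothing is truncated.

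Every later gate rotates the register of one edge $e$, conditioned on both bits at $e$ being $0$. Such gates commute for different edges and do not change $\mu$. They can move $\xi_e$ to any prescribed value, with a generator whose norm is the angle of rotation. They also commute with all $O_v$. Hence $\ev{O_v}{A(1)}=a^2\le\vartheta$.

(c) \emph{One fusion step.} Suppose that at an edge $y=0$, $\mu_{00}\ge1-4a^2$, and
\begin{equation}\label{state}
b=b'=g\sin\phi,\qquad z=g\cos\phi,\qquad 0<\phi<\pi/2,\qquad a^2/2\le g^2\le2a^2 .
\end{equation}
Thus $g^2=\mu(s_v=1)=\mu(s_{v+1}=1)$. Put $\phi'=\phi/(1+\zeta)$, so that $\phi-\phi'=\zeta\phi'$, and
\[
w=\begin{pmatrix}\sin\phi'\\ \cos\phi'\end{pmatrix},\quad
w_\perp=\begin{pmatrix}\cos\phi'\\-\sin\phi'\end{pmatrix},\quad
\sigma=\frac{g\cos\zeta\phi'}{\cos\phi'},\quad
\tau=\frac{g\sin\zeta\phi'}{\sin\phi'} .
\]
By the addition theorems, the second row of the symmetric matrix $\sigma ww^\top-\tau w_\perp w_\perp^\top$ is $(g\sin\phi,g\cos\phi)$. Since $\cos\phi'\ge\zeta/2$ and $\sin\phi'\ge2\phi'/\pi$,
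\[
\vartheta<a/2\le\sigma\le2g/\zeta=O(R^2\vartheta),\qquad \tau\le\tfrac\pi2\,g\zeta<\vartheta .
\]
We choose the gate that sets $x=\sigma\sin^2\phi'-\tau\cos^2\phi'$, with $c>0$ and $y=0$. The middle block of \eqref{mat} then equals $\sigma ww^\top-\tau w_\perp w_\perp^\top$. The singular values are $c\ge\frac12$, $\sigma$ and $\tau$, and the truncation discards exactly $\tau$. Afterwards the edge has rank $2$, and $b,b',z$ are of the form \eqref{state} with the angle $\phi'$ and with
\begin{equation}\label{g}
g'=\frac{g\cos\zeta\phi'}{\sqrt{1-\tau^2}}\ge g\cos\zeta\phi' .
\end{equation}
Both after the gate and after the truncation we have $\xi_e=\ket{00}+O(R^2\vartheta)$.

Before normalization, the truncation does not increase the norm of any row or column of \eqref{mat}. By (b), the probability of any event that involves only the bits on one side of $e$ therefore grows at most by the factor $(1-\vartheta^2)^{-1}$.

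(d) \emph{Fusion of all sites.} There follow $R$ rounds of $12R^2$ steps each. In round $i$ we divide the chain into blocks of $2^i$ sites. The middle edge of a block is \emph{active}, its other edges are \emph{closed}, and the edges between blocks are \emph{waiting}. In each step we apply the gate of (c) at every active edge, and no other gate. We show by induction over the truncations that the following statements hold throughout round $i$.
\begin{enumerate}
\item[(i)] The blocks are independent under $\mu$. At the start of the round, the half-blocks are independent and have a common law that is invariant under reflection.
\item[(ii)] At waiting edges, $\xi_e=\ket{00}$. At closed edges the rank is at most $2$, $y=0$, and $\xi_e=\ket{00}+O(R^2\vartheta)$.
\item[(iii)] On each half-block, the probability that the bits are not all equal is at most $d^{-4}$.
\item[(iv)] For all $v$, $a^2/2\le\mu(s_v=1)\le2a^2$.
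\end{enumerate}

As long as these statements hold, nothing is truncated at closed or waiting edges. Indeed, $c\ge\frac12$ there. At a closed edge $z^2\ge a^2/2-d^{-4}$, so the only other nonzero singular value is at least $z>\vartheta$. At a waiting edge $x=0$ and the two bits are independent, so both singular values of the middle block are at least $\min(b,b')-z\ge a/2>\vartheta$.

At an active edge, \eqref{state} holds at the start of the round with $\phi_0=\arccos g$, by (i) and (iv). So (c) applies repeatedly, with the angles $\phi_j=(1+\zeta)^{-j}\phi_0$. The operations in a block do not affect the laws of the other blocks. They are the same in all blocks and symmetric under reflection. This propagates (i). Statement (ii) is propagated by (c), since neither gates nor truncations at other edges increase the rank at a closed edge.

For (iii), let $\epsilon_i$ be the probability that the bits of a block are not all equal at the end of round $i$, with $\epsilon_0=0$. We have $(1-\vartheta^2)^{-n}\le2$. By the last statement of (c), the probability in (iii) is thus at most $2\epsilon_{i-1}$ during round $i$. Since $(1+\zeta)^{12R^2}\ge2^{3R}=d^3$, the round ends with $b=b'\le d^{-3}$ at the active edges. Hence $\epsilon_i\le4\epsilon_{i-1}+2d^{-6}$, which gives $\epsilon_i\le\frac23(4^i-1)d^{-6}$. This proves (iii), and also $\epsilon_R\le d^{-4}$.

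The upper bound in (iv) follows from the last statement of (c) as well, because each step has only one effective truncation in the block of $v$. For the lower bound, \eqref{g} shows that within a round $g$ stays above its initial value times
\[
\prod_{j\ge1}\cos\zeta\phi_j\ \ge\ 1-\frac{\pi^2\zeta^2}{8}\sum_{j\ge1}(1+\zeta)^{-2j}\ \ge\ 1-\zeta .
\]
By (iii), every site of the block has $\mu(s_v=1)\ge g^2-d^{-4}$. Over all rounds we obtain
\[
\mu(s_v=1)\ge(1-\zeta)^{2R}a^2-Rd^{-4}\ge\tfrac9{16}a^2-Rd^{-4}\ge a^2/2 .
\]
This closes the induction.

After round $R$ all edges have rank at most $2$. The configuration $\mathbf 1=(1,\dots,1)$ has probability between $a^2/4$ and $2a^2$. The configuration $\mathbf 0$ has probability at least $\frac12$, and all others together have probability at most $d^{-4}$.

(e) \emph{The last step.} Define $\beta>0$ by $(1-\beta^2)^{d-1}=\vartheta^3$. Then $\beta^2\le3\log(1/\vartheta)/(d-1)\le\vartheta^2$. At every edge we apply the gate that moves $\xi_e=(\xi^0,\xi^1,0)$ to $(\sqrt{(\xi^0)^2-\beta^2},\xi^1,\beta)$. It leaves the middle block of \eqref{mat} unchanged, so all ranks are at most $3$, and they remain so during the sweep.

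We claim that each truncation of the sweep discards exactly the entry $y\le\vartheta$. Its effect on $\mu$ is then to multiply the probability of all configurations with two zeros at $e$ by $1-\beta^2$, and to normalize. Suppose that the first $j\le d-1$ truncations have acted in this way. Then $\mu$ is the normalization of a measure of total mass at most $1$. This measure has the unchanged mass at $\mathbf 1$, a mass of at least $\frac12(1-\beta^2)^j\ge\vartheta^3/2$ at $\mathbf 0$, and a mass of at most $d^{-4}$ elsewhere. At the next edge, therefore,
\[
z^2\ge\mu(\mathbf 1)\ge\frac{a^2}4>\vartheta^2,\qquad c^2\ge\frac{\mu(\mathbf 0)}2\ge\frac{\vartheta^3}{16a^2}=\frac{\vartheta}{16R^2}>\vartheta^2 .
\]
As $c,y>0$ and the rank is at most $3$, the middle block has a single nonzero singular value, which is at least $z$. So exactly $y$ is discarded, and the claim follows.

After all $d-1$ truncations, the mass at $\mathbf 0$ is at most $\vartheta^3$. For every site $v$ we conclude that
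\[
1-\ev{O_v}{Y_n}\le1-\mu(\mathbf 1)\le\frac{\vartheta^3+d^{-4}}{a^2/4}\le\vartheta .\qedhere
\]
\end{proof}

\end{document}
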